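# Vortex core in superfluid ⁴He: An exact result for the density on the axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the core of a quantized vortex in a finite sample of ⁴He is never empty. For any number $N\ge3$ of atoms in a disc with rigid walls, interacting through the HFD-B(HE) or HFDHE2 potential, every eigenstate has strictly positive density at every interior point. Nothing is assumed about the nodes or the phase, and the interaction is not taken to be weak. The result extends to a vortex line in three dimensions. We also show that the Feynman phase with any single-valued correction forces an empty core, and that all such phases miss the exact energy by a common finite amount.

---

Quantum Monte Carlo methods give the ground state of liquid ⁴He up to statistical errors. For a vortex they require a guess of the phase or of the nodes, and the resulting energy is only an upper bound. Other observables obey no such bound, and even the presence of atoms on the vortex axis depends on the guess. In this Letter we decide this question for the exact eigenstates of helium in a container: the density on the axis is strictly positive.

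In the picture of Onsager and Feynman [1] the core is hollow. Fetter [2] found that, in a weakly interacting gas, noncondensed particles partly fill it. For two-dimensional helium, Ortiz and Ceperley [3] obtained a nonzero axial density from a fixed-phase calculation with backflow. Giorgini, Boronat and Casulleras [4] used fixed nodes and pure estimators, and found zero density with and without backflow. In three dimensions, shadow wavefunctions [5] and the fixed-phase calculation of Galli, Reatto and Rossi [6] give a partly filled core. All these results rest on weak coupling or on an ansatz.

Rigorous information on zeros of many-body densities is scarce. Fournais *et al.* [7] proved positivity of the spherically averaged density of atomic ground states. They left open whether the interaction removes the zeros present in noninteracting excited states. Cancès *et al.* [8] remark that positivity can fail even for smooth potentials, and expect it to hold generically for ground states. We know of no earlier proof for a vortex in a strongly interacting fluid.

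A singly quantized vortex is an eigenstate with angular momentum $L=N$, in units of $\hbar$. Let atom $i$ have position $x_i$ and polar coordinates $r_i,\theta_i$. The trial phases of Ref. [4] have the form

$$\varphi=\sum_i\theta_i+\delta\varphi ,\tag{1}$$

where $\delta\varphi$ is continuous and single valued when no $r_i$ vanishes. The Feynman phase has $\delta\varphi=0$. The backflow phase has

$$\delta\varphi=\lambda\sum_{i\ne j}G_{ij}\,\frac{r_j}{r_i}\sin(\theta_i-\theta_j),\tag{2}$$

with $G_{ij}$ a Gaussian in $r_i$, $r_j$ and $|x_i-x_j|$.

To make $L$ an exact quantum number we confine the atoms, as in Ref. [3], to a disc $|x|<R$ with Dirichlet conditions. In units $\hbar^2/2m=1$,

$$H=-\sum_i\nabla_i^2+\sum_{i<j}V(|x_i-x_j|).\tag{3}$$

We assume that $V$ is real, bounded, and smooth on some interval $(0,\epsilon)$. We also assume that, for some $d_0<R$,

$$V(d)=A(d)\,e^{-\alpha d-\beta d^2}+C(d)\qquad(d>d_0).\tag{4}$$

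Here $\alpha,\beta\ge0$ and $\alpha+\beta>0$, while $A\not\equiv0$ and $C$ are real rational functions without poles on $(d_0,\infty)$.

The HFD-B(HE) potential [9] used in Ref. [4] has this form. For it $A$ is constant, $\alpha,\beta>0$, $C$ is the dispersion tail, and $d_0\simeq4.4$ Å is the distance at which the damping ends. The HFDHE2 potential [10] used in Ref. [6] is a case with $\beta=0$.

Eigenfunctions $\psi$ of $H$ are bounded, and continuous inside the container. Hence the density

$$\rho(x)=N\int|\psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N$$

is continuous, and $\rho(x_0)=0$ if and only if $\psi(x_0,\cdot)\equiv0$.

Our method is to examine $\psi$ where two atoms touch the wall. Their interaction produces a logarithmic singularity there. The singular part obeys an evolution equation in which these two atoms move along complex lines and exert a force of changing direction on a third one. We show that this motion is incompatible with a zero at a fixed position of the third atom. The argument uses corner expansions of Kondrat'ev type [11] and the formal calculus of microdifferential operators [12].

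Let $N\ge3$ and fix $|x_0|<R$. Choose unit vectors $e_2,e_3$ with

$$e_2\cdot e_3=-\tfrac14,\qquad e_2\cdot x_0=e_3\cdot x_0=-b\le0 .$$

We work near the configuration

$$x_1=x_0,\quad x_2=Re_2,\quad x_3=Re_3,\quad x_j=x_0+\delta_j(e_2+e_3)\ \ (j\ge4),\tag{5}$$

where the $\delta_j>0$ are small and distinct. Every distance involving atom 2 or 3 exceeds $d_0$, and all other distances lie in $(0,\epsilon)$. The potential is therefore smooth near (5).

Put $\xi=R-r_2$ and $\eta=R-r_3$. Let $y=(z,y')$ be the displacement of the remaining coordinates from (5). Here $z=x_1-x_0$, and $y'$ comprises $\theta_2,\theta_3,x_4,\dots,x_N$. We denote by $T$ the operation of setting $z=0$.

Let $\psi\ne0$ be a real eigenfunction with energy $E$. Then $u=\sqrt{r_2r_3}\,\psi$ vanishes for $\xi=0$ and for $\eta=0$, and satisfies

$$(\partial_\xi^2+\partial_\eta^2)u=Bu,\tag{6}$$

$$B=-\nabla_z^2-\sum_{j\ge4}\nabla_j^2-\sum_{i=2,3}r_i^{-2}\left(\partial_{\theta_i}^2+\tfrac14\right)+\sum_{i<j}V(|x_i-x_j|)-E .\tag{7}$$

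The operator $B$ differentiates only in $y$. We write $\zeta=\xi+i\eta=se^{i\omega}$ and $\tau=\xi-i\eta$, so that the left side of (6) is $4\partial_\zeta\partial_\tau u$.

Let $\mathcal P_m$ be the span, with coefficients smooth in $y$, of

$$\zeta^p\tau^q,\qquad \zeta^p\tau^q(\log\zeta)^l\ \ (p,l\ge1),\qquad \zeta^p\tau^q(\log\tau)^l\ \ (q,l\ge1),\tag{8}$$

with $p+q=m$. These functions are linearly independent, even if all $p,q\ge0$ are allowed. Let $\mathcal S$ be a small quarter disc in the $(\xi,\eta)$ plane. We write $v\in O_\mu$ if $s^{-\mu}v$ is a smooth function of $y$, near $y=0$, with values in $L^2(\mathcal S)$.

**Lemma 1.** *There are unique $u_m\in\mathcal P_m$, $m\ge2$, vanishing on both edges, such that $u-\sum_{m\le M}u_m\in O_{M+3/2}$ for every $M$. The series $\sum u_m$ solves (6) formally. The series $\hat u$ obtained by replacing each coefficient with its Taylor series at $y=0$ is not zero.*

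*Proof.* The coefficients of (6) are smooth and the boundary conditions do not depend on $y$. Difference quotients in $y$ then show that $u$ is a smooth function of $y$ with values in $H^1(\mathcal S)$. In particular $u\in O_{1/2}$, which is the case $M=-1$.

We use the following planar result [11], obtained by expanding in $\sin2j\omega$. Let $\mu\in\{\frac12,\frac32,\dots\}$. Suppose that $v\in H^1(\mathcal S)$ vanishes on the edges and that $s^{-\mu}(\partial_\xi^2+\partial_\eta^2)v\in L^2$. Then

$$v=\sum_{2\le 2j<\mu+1}c_j\,\mathrm{Im}\,\zeta^{2j}+w,\qquad s^{-\mu-2}w\in L^2,$$

and $c_j,w$ depend linearly and boundedly on $v$ and its Laplacian in these norms.

Next, for $f\in\mathcal P_{m-2}$ the equation $4\partial_\zeta\partial_\tau v=f$ has a solution in $\mathcal P_m$ vanishing on the edges. Indeed, integration in $\zeta$ and $\tau$ gives a solution in $\mathcal P_m$ whose edge values are $s^m$ times polynomials in $\log s$. We cancel them with a harmonic function $\zeta^mP_+(\log\zeta)+\tau^mP_-(\log\tau)$, with $P_\pm$ polynomials. Eliminating $P_-$ leaves

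$$i^mP_+(X+i\pi/2)-i^{-m}P_+(X-i\pi/2)=\text{a given polynomial}.$$

This is solvable, because the left side is a nonzero power series in $d/dX$ applied to $P_+$.

If the expansion holds to order $M$, then $Bu$ is a sum of terms in $\mathcal P_m$, $m\le M$, plus a remainder in $O_{M+3/2}$. Subtract from $u$ the solutions just constructed for these terms, and apply the planar result with $\mu=M+\frac32$. This gives the expansion to order $M+2$, together with the formal equation. Uniqueness holds because no nonzero sum of terms (8) of degree at most $M$ lies in $O_{M+3/2}$.

Suppose finally that $\hat u=0$. Then $u$ vanishes to infinite order, in $L^2$ mean, at (5). Its odd extension in $\xi$ and $\eta$ solves an elliptic equation with real Lipschitz principal coefficients and bounded potential. A solution of such an equation on a connected open set is zero if it vanishes to infinite order at one point [13]. Thus $u=0$ near (5), and the same theorem applied to $H$ gives $\psi=0$, a contradiction. ∎

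**Lemma 2.** *The series $\hat u$ contains logarithms.*

*Proof.* The coefficient of $\xi\eta$ in $B$ comes only from the interaction of atoms 2 and 3. It is multiplication by

$$\kappa=\frac{d^2}{4R^2}V''(d)-\Big(1-\frac{d^2}{4R^2}\Big)\frac{V'(d)}{d},\qquad d=2R\Big|\sin\frac{\theta_2-\theta_3}{2}\Big| .\tag{9}$$

If $\kappa$ vanished identically, $V'$ would be a multiple of $d^{-1}e^{-2R^2/d^2}$. The expression (4) is meromorphic at $d=0$ and nonconstant, so this is impossible. Hence $\kappa$ is a nonzero power series in $y$.

Suppose that $\hat u$ is a power series in $\xi,\eta,y$. Its part of lowest degree in $\xi,\eta$ is harmonic and vanishes on both edges. It therefore equals $a(y)\,\mathrm{Im}\,\zeta^{2n}$, with $n\ge1$ and $a\neq0$, and is odd in both $\xi$ and $\eta$.

Split $\hat u$ into its four parity classes, each of which vanishes on both edges. The three classes that are not odd in both variables start at degree at least $2n+3$. Otherwise, by (6), their lowest part would also be harmonic, and hence odd in both variables.

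The even–even part of (6) in degree $2n+2$ now reads

$$(\partial_\xi^2+\partial_\eta^2)v=\kappa a\,\xi\eta\,\mathrm{Im}\,\zeta^{2n},$$

where $v$ is homogeneous of degree $2n+4$ and vanishes on the edges. The left side is orthogonal to $\sin(2n+4)\omega$ on $0<\omega<\pi/2$. However,

$$\int_0^{\pi/2}\sin2\omega\,\sin2n\omega\,\sin(2n+4)\omega\,d\omega=\frac12\Big[\frac1{(2n+2)^2-1}-\frac13\Big]\ne0 .$$

Thus $\kappa a=0$, which is impossible for two nonzero power series. ∎

We now treat $\zeta$ and $\tau$ as independent variables and put $\ell=\log\zeta$. Let $\mathcal F$ be the space of formal series $\sum_{p\ge1}\zeta^pf_p(\ell,y)$, where each $f_p$ is a polynomial in $\ell$ whose coefficients are power series in $y$.

**Lemma 3.** *Let $\Psi$ be a power series in $\tau$ with coefficients in $\mathcal F$. If $4\partial_\zeta\partial_\tau\Psi=B\Psi$ and $T\Psi=0$, then $\Psi=0$.*

*Proof.* (i) *Evolution along a complex ray.* The operator $\sigma=\int_0^\zeta d\zeta$ acts on $\mathcal F$ and raises the power of $\zeta$ by one. The equation becomes

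$$\partial_\tau\Psi=K(\tau)\Psi,\qquad K=\tfrac14\sigma B .\tag{10}$$

Hence $\Psi=U(\tau)\Psi_0$, where $\Psi_0\in\mathcal F$ and $U$ is the time-ordered exponential of $K$.

Each coefficient of $U(\tau)\Psi_0$ is a finite sum of iterated integrals of Taylor coefficients of $B$ in $(\zeta,y)$. These are holomorphic in $\tau$ near $0$, so no question of convergence arises. We continue them along $\tau=2te^{-i\pi/4}$, $t>0$, with small detours around the finitely many singular points on this ray. The identity $TU(\tau)\Psi_0=0$ persists along the path. At $\zeta=0$ the ray corresponds to

$$r_2=R-te^{-i\pi/4},\qquad r_3=R-te^{i\pi/4}.\tag{11}$$

At $\zeta=0$, $y=0$, the distance between atom 1 and atom $i=2,3$ is

$$d_i=w_i\,(1+h^2/w_i^2)^{1/2},\qquad w_i=r_i+b,\qquad h^2=|x_0|^2-b^2 .$$

Since $R+b>h$, the path of $w_i$ avoids the cut $[-ih,ih]$, and $d_i=w_i+O(1/t)$. Put $\Phi_i=-\alpha d_i-\beta d_i^2$. For large $t$ we have $\Phi_3=\overline{\Phi_2}$ and

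$$\mathrm{Re}\,\Phi_i=\gamma t+O(1),\qquad \gamma=\frac{\alpha+2\beta(R+b)}{\sqrt2}>0 .\tag{12}$$

The function $\chi(t)=\mathrm{Im}\,\Phi_2$ is continuous and unbounded. It equals $\beta t^2+O(t)$ if $\beta>0$, and $-\alpha t/\sqrt2+O(1)$ if $\beta=0$.

We say that a function has *growth $g$* if, for large $t$, it is bounded by a power of $t$ times $e^{g\gamma t}$. A power series has growth $g$ if each of its coefficients does.

The kinetic coefficients in (7) have growth 0. The potential has growth 1, as we check pair by pair:

- For the pairs $(1,2)$ and $(1,3)$ this follows from (12).
- For $(j,2)$ and $(j,3)$ with $j\ge4$, the same calculation applies with $b$ replaced by $b-\frac34\delta_j$, which does not increase the rate.
- For $(2,3)$ the squared distance is $\frac12t^2+\frac52(R^2-\sqrt2Rt)$, which is positive for large $t$. For either sign of the square root, the exponential in (4) is $O(e^{\alpha t/\sqrt2})$.
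- The remaining pairs do not depend on $\tau$.

Derivatives in $\zeta$ and $y$ bring only polynomially bounded factors.

(ii) *The position of atom 1 in the Heisenberg picture.* Let $\mathcal A_w$ consist of the formal sums

$$\sum_{p\ge0}\sum_{|\nu|\le p-w}c_{p\nu}(\tau;\zeta,y)\,\sigma^p\partial_y^\nu$$

in which $c_{p\nu}$ is a power series in $(\zeta,y)$ of growth $(p-|\nu|-w)/2$. Products are brought to this form by the Leibniz rule and by repeated integration by parts,

$$\sigma^pc=\sum_{j\ge0}\binom{-p}{j}(\partial_\zeta^jc)\,\sigma^{p+j}.$$

In a commutator, the terms in which no coefficient is differentiated cancel. Every other term has an extra $\sigma$ or one derivative $\partial_y$ fewer. Therefore

$$[\mathcal A_w,\mathcal A_{w'}]\subset\mathcal A_{w+w'+1}.\tag{13}$$

By (i), $K\in\mathcal A_{-1}$. The bounds at $\tau$ also hold for $K(\tau')$, uniformly over earlier points $\tau'$ of the path.

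For each component $z_i$ of $z$, put $U^{-1}z_iU=z_i+Y_i$. Then

$$Y_i=\sum_{m\ge1}\int_0^\tau\! d\tau_1\cdots\int_0^{\tau_{m-1}}\!d\tau_m\,[\cdots[[z_i,K(\tau_1)],K(\tau_2)]\cdots,K(\tau_m)] .$$

The $m$-th term contains at least $m$ factors $\sigma$. Since $z_i\in\mathcal A_0$, Eq. (13) gives $Y_i\in\mathcal A_0$. The first two commutators yield

$$Y_i=\tfrac12\tau\,\sigma\partial_{z_i}+F_i\,\sigma^2+O(\sigma^3),\qquad F=\tfrac18\int_0^\tau\!d\tau_1\int_0^{\tau_1}\!d\tau_2\,\nabla_zW,\tag{14}$$

where $W=\sum_{j\ge2}V(|x_1-x_j|)$.

(iii) *A constraint on $\Psi_0$.* Define

$$Q_1f=\frac{f-f|_{z_1=0}}{z_1},\qquad Q_2f=\frac{f|_{z_1=0}-Tf}{z_2},$$

so that $f=Tf+z_1Q_1f+z_2Q_2f$. The operator $\Lambda=Y_1Q_1+Y_2Q_2$ raises the power of $\zeta$, so $f=(1+\Lambda)^{-1}\Psi_0$ is well defined. It satisfies

$$\Psi_0=Tf+\sum_i(z_i+Y_i)Q_if .$$

Apply $TU$ to this identity. Since $TU\Psi_0=0$ and $TU(z_i+Y_i)=Tz_iU=0$, we obtain $TU(Tf)=0$. As $U-1$ raises the power of $\zeta$, the lowest term of $Tf$ must vanish. Hence $Tf=0$, that is,

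$$T\sum_{m\ge0}(-\Lambda)^m\Psi_0=0 .\tag{15}$$

Suppose that $\Psi_0\ne0$, and let $\zeta^na_n(\ell,y)$ be its lowest term in $\zeta$. Let $P(z;y',\ell)\ne0$ be the part of $a_n$ of lowest degree in $z$, and call this degree $k$. We have $k\ge1$ because $T\Psi_0=0$.

Consider the coefficient of $\zeta^{n+2k}$ in (15). Each contribution contains $m$ factors $c_{p_j\nu_j}\sigma^{p_j}\partial_y^{\nu_j}Q_{i_j}$ with $\sum p_j\le2k$, and has growth $\frac12\sum(p_j-|\nu_j|)$. This is at most $k-\frac12$ unless $\sum p_j=2k$ and all $\nu_j=0$.

In this remaining case only $a_n$ contributes, and every $c_{p_j\nu_j}$ is evaluated at $\zeta=0$. By (14), $\nu_j=0$ requires $p_j\ge2$, so $m\le k$. On the other hand, each $Q_i$ lowers the degree in $z$ by one, so $T$ gives zero unless $m\ge k$. Thus $m=k$ and all $p_j=2$.

On polynomials homogeneous of degree $k$ in $z$, the operator $(v_1Q_1+v_2Q_2)^k$ is evaluation at $z=v$. These contributions therefore add up to

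$$(-1)^k\sigma^{2k}\big[\zeta^nP(F^\circ;y',\ell)\big],\qquad F^\circ=F|_{\zeta=0,\,z=0}.$$

By (15), this expression must also have growth $k-\frac12$.

Choose a monomial in $y'$ of lowest degree among those occurring in $P$, and then the highest power of $\ell$ that multiplies it. The corresponding coefficient is a nonzero homogeneous polynomial $P_*(z)$ of degree $k$. The operator $\sigma^{2k}$ multiplies the highest power of $\ell$ by $n!/(n+2k)!$. Writing $q(t)=F^\circ|_{y'=0}$, we conclude that

$$P_*(q(t))\ \text{ has growth }\ k-\tfrac12 .\tag{16}$$

(iv) *The direction of the force.* At $\zeta=0$, $y=0$,

$$\nabla_zW=\sum_{i=2,3}V'(d_i)\,\frac{x_0-r_ie_i}{d_i}+\text{const},\qquad \frac{x_0-r_ie_i}{d_i}=-e_i+O(1/t).$$

Up to terms of growth 0, this equals $J_2(t)e^{\Phi_2}+J_3(t)e^{\Phi_3}$, where the $J_i$ are Laurent series in $1/t$. They have the same leading power, and the leading coefficient of $J_i$ is a nonzero multiple of $e_i$.

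The derivatives $\Phi_i'$ are also Laurent series, with the same leading power, $t$ or $t^0$. Repeated integration by parts gives $\int^tJ_ie^{\Phi_i}=\tilde J_ie^{\Phi_i}$, with an error smaller than $e^{\gamma t}$ by any prescribed power of $t$. Here $\tilde J_i$ has the leading term of $J_i/\Phi_i'$. Applying this twice,

$$q(t)=t^{j}e^{\mathrm{Re}\,\Phi_2}\big[c_2e^{i\chi(t)}e_2+c_3e^{-i\chi(t)}e_3+O(1/t)\big],\tag{17}$$

for some integer $j$ and nonzero constants $c_2,c_3$.

Equations (12), (16) and (17) imply

$$P_*\big(c_2e^{i\chi(t)}e_2+c_3e^{-i\chi(t)}e_3\big)\to0\qquad(t\to\infty).$$

Every value of $\chi$ modulo $2\pi$ recurs at arbitrarily large $t$. Hence $P_*$ vanishes on infinitely many lines through the origin of $\mathbb C^2$. A homogeneous polynomial in two variables with this property is zero, which is a contradiction. ∎

With these lemmas we obtain our main result.

**Theorem 1.** *Let $N\ge3$, and let $V$ satisfy the assumptions above. Every eigenfunction of (3) has $\rho(x)>0$ for all $|x|<R$. In particular, every exact vortex state has $\rho(0)>0$.*

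*Proof.* Suppose that $\rho(x_0)=0$. The real and imaginary parts of $\psi$ both vanish at $x_1=x_0$, so we may take $\psi$ real and nonzero. Then $Tu=0$, and the uniqueness in Lemma 1 gives $T\hat u=0$.

Let $\Psi=\partial\hat u/\partial\ell$, taken at fixed $\zeta$, $\tau$ and $\log\tau$. This operation commutes with (6) and with $T$. By (8), $\Psi$ is a power series in $\tau$ with coefficients in $\mathcal F$, so Lemma 3 gives $\Psi=0$.

Thus $\hat u$ contains no $\log\zeta$. Since $u$ is real, it contains no $\log\tau$ either. This contradicts Lemma 2. ∎

The theorem holds for any atomic mass, since the mass only rescales $V$. It covers, for instance, 64 atoms with the potential and the mean density of Ref. [4].

The interaction is essential: free bosons all placed in an orbital of unit angular momentum have an empty core. The condition $N\ge3$ is also sharp. For $N=2$, the Bose eigenstates with $L=0$ that are odd under reflection vanish at $x_1=0$, because reflection in the line through $x_2$ leaves that configuration fixed.

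The same proof treats a vortex line.

**Theorem 2.** *Consider $N\ge3$ atoms in a three-dimensional cylinder of radius $R$, with $V$ as above and a rigid side wall. The ends may be rigid, or periodic with the nearest-image convention. The density of an eigenfunction cannot vanish identically on any interior segment parallel to the axis. In the periodic case, an eigenfunction of definite total axial momentum has $\rho>0$ throughout the interior.*

*Proof.* Suppose that $\rho$ vanishes on a segment above $x_0$. Place all atoms in (5) at the height of its midpoint, and include their vertical displacements in $y'$. Then $Tu=0$ as before.

The operator $B$ gains second derivatives with constant coefficients. Each squared distance gains a $\tau$-independent term that vanishes at $y=0$. The series $\kappa$ remains nonzero, because it reduces to (9) at equal heights. Lemmas 1–3 therefore hold unchanged and give the same contradiction.

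For definite axial momentum, $\rho$ is independent of height, which gives the last assertion. ∎

We return to two dimensions and compare with the phases (1). A fixed-phase state has the form $f=|f|e^{i\varphi}$, and a fixed-node state vanishes where $\cos\varphi=0$. It is well known that the Feynman phase forces a hollow core. The next statement shows that no single-valued correction changes this, and that the constraint costs a finite energy.

**Theorem 3.** *Every fixed-phase or fixed-node Bose state $f\in H_0^1$ built on a phase (1) has a density $\rho_f$ satisfying*

$$\int\frac{\rho_f(x)}{|x|^2}\,dx\le\pi^2\|\nabla f\|^2 .\tag{18}$$

*In particular, the mean of $\rho_f$ over $|x|<\varepsilon$ tends to zero with $\varepsilon$.*

*Assume further the hypotheses of Theorem 1, and let $E_*$ be the lowest energy in a symmetry sector of $H$. Then there is $\Delta>0$, independent of $\delta\varphi$, such that every normalized state of either kind in that sector has energy at least $E_*+\Delta$.*

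*Proof.* Move atom 1 once around a circle centred on the axis, keeping the others fixed. The phase (1) increases by $2\pi$. For almost every such circle, the loop traced by $f$ in $\mathbb C$ either passes through zero or winds around it. For fixed nodes we first take $f$ smooth and then pass to $H^1$ limits by Fatou's lemma.

In both cases zero lies in the convex hull of the loop, so $|f|$ is at most half its length. The Schwarz inequality gives

$$\int|f|^2d\theta_1\le\pi^2\int|\partial_{\theta_1}f|^2d\theta_1 .$$

Dividing by $r_1^2$, integrating, and summing over the atoms proves (18). The mean of $\rho_f$ over $|x|<\varepsilon$ is at most $\pi^{-1}\int_{|x|<\varepsilon}\rho_f/|x|^2$, which tends to zero.

Suppose that normalized states in the sector obey (18) and have energies tending to $E_*$. The spectrum is discrete, so a subsequence converges in $H^1$ to an eigenfunction. By Fatou's lemma this eigenfunction obeys (18). Its density is continuous and, by Theorem 1, positive at the origin, so the integral in (18) diverges. This is a contradiction. ∎

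When $\delta\varphi$ is invariant under rotations and permutations, as in (2), the fixed-phase solution may be taken in the sector $L=N$. The fixed-node solution may be taken odd under rotation by $\pi/N$, which is the sector where $L$ is an odd multiple of $N$. In both cases the energy stays at least $\Delta$ above the exact level that it bounds. This remains so whatever parameters or additional single-valued correlations are used.

The estimate (18) involves no property of $V$, and it accounts for the conflicting numerical results. The backflow phase of Ref. [6], which extends that of Ref. [3], is

$$\sum_i\arg\Big[x_i+\lambda\sum_{j\ne i}G_{ij}(x_i-x_j)\Big],$$

with positions read as complex numbers. Its singularity can move off the axis, so it is not of the form (1). Its expansion to first order in $\lambda$ is Eq. (2), which fixes the singularity on the axis again. The empty core of Ref. [4] is thus imposed by both phases used there, and no choice of estimator can remove it.

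To summarize, the exact density on the axis of a helium vortex in a rigid container is positive for every $N\ge3$, in two and in three dimensions. The filling of the core, so far inferred from approximate wavefunctions, is a property of the Hamiltonian itself. The result is qualitative: we obtain no numerical value for $\rho(0)$ or $\Delta$, and no lower bound uniform in the size of the system. The proof uses the rigid wall and the exponential term in (4), so it does not cover a fully periodic cell or the Lennard-Jones potential. A lower bound on $\rho(0)$ in the bulk limit remains open.
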